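\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Precompactness for Adjoint Restriction\\ to a Pair of Reflected Paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tautges proved that the Stein--Tomas inequality for the two paraboloids $\tau=\pm|\xi|^2$ in
$\R^{1+d}$ has extremizers. He also proved precompactness of extremizing sequences modulo
symmetries, assuming a strict inequality that he checked by computer for $d\in\{1,2\}$. We give a
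short proof of these results and remove the assumption in every dimension. The proof starts from
the classical Strichartz estimates and uses no profile decomposition, bilinear restriction
estimate, or numerical computation.
\end{abstract}

\section{Introduction}

For $d\in\N$, the extension operators of the paraboloid and of its reflection are
\[
 \E f(t,x)=\int_{\R^d}e^{i(t|\xi|^2+x\cdot\xi)}f(\xi)\,d\xi,\qquad \E_-g(t,x)=\E g(-t,x).
\]
An exponent $p$ is \emph{valid} if $1<p<q:=\frac{d+2}{d}p'$ and $A_p:=\|\E\|_{L^p\to L^q}$ is
finite. The Stein--Tomas exponent $p=2$ is valid. Our subject is the constant
\[
 A_p^\pm:=\sup\big\{\|\E f+\E_-g\|_q:\ \|f\|_p^p+\|g\|_p^p=1\big\}
\]
and the pairs that attain it or nearly do so. Pairs satisfying the constraint will be called
\emph{normalized}.

For one paraboloid and $p=2$, Gaussians are extremal when $d\le2$ (\cite{Foschi}, \cite{HZ}), and
Shao \cite{Shao} obtained extremizers in every dimension from the profile decomposition
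(\cite{MV}, \cite{CK}, \cite{BV}, \cite{KV}). For $d\ge3$, the proofs of that decomposition rest on
Tao's bilinear restriction theorem \cite{Tao03}. Stovall \cite[Theorem 1.1]{Stovall} showed that
$A_p$ is attained whenever $1<p<p_0$ for some valid $p_0$.

On the sphere, compactness can also be lost through two bubbles at antipodal points, as Christ and
Shao \cite{CS} discovered. Frank, Lieb, and Sabin \cite{FLS} computed the level at which this
happens in every dimension, and proved precompactness provided that the sharp constant exceeds it.

Tautges \cite{Tautges} proved the corresponding conditional theorem for $A_2^\pm$. He decomposes
both components of an extremizing sequence into profiles, matches the two families, and bounds the
remaining interactions with Tao's theorem. He then verifies the condition for $d\le2$ using Gaussians
and interval arithmetic, and constructs extremizers separately in case the condition fails. The
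proof below takes a single weak limit. A first variation then shows that this limit cannot escape
to infinite frequency, so no condition is needed.

\subsection*{Symmetries and Definitions}

For $\lambda>0$ and $(t_0,x_0)\in\R^{1+d}$, set
\[
 Q^\pm f(\xi)=\lambda^{d/p}e^{i(\pm t_0|\xi|^2+x_0\cdot\xi)}f(\lambda\xi),\qquad
 Q(f,g)=(Q^+f,Q^-g).
\]
These maps dilate and translate $\E f+\E_-g$ without changing any of the norms. They form a group
$\mathbf Q$, which is the group of common symmetries denoted $\mathbf S_+\cap\mathbf S_-$ in
\cite{Tautges}. Each paraboloid also has its own Galilean symmetry:
\begin{equation}\label{galilei}
\begin{split}
 \E[f(\cdot-\eta)](t,x)&=e^{i(t|\eta|^2+x\cdot\eta)}\,\E f(t,x+2t\eta),\\
 \E_-[g(\cdot+\eta)](t,x)&=e^{-i(t|\eta|^2+x\cdot\eta)}\,\E_-g(t,x+2t\eta).
\end{split}
\end{equation}
The maps $f\mapsto e^{i\theta}(Q^+f)(\cdot+\eta)$ form a group $\mathbf S$ that preserves $\|f\|_p$
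and $\|\E f\|_q$. For pairs, \eqref{galilei} and a shear in $x$ give
\begin{equation}\label{boost}
 \big\|\E[f(\cdot-\eta)]+\E_-[g(\cdot+\eta)]\big\|_q=\|\E f+e_\eta\E_-g\|_q,
\end{equation}
where $e_\eta(t,x):=e^{2i(t|\eta|^2-x\cdot\eta)}$. Hence, for all $\theta\in\R$ and $\eta\in\R^d$,
\begin{equation}\label{family}
 \|\E f+e^{i\theta}e_\eta\E_-g\|_q\le A_p^\pm\big(\|f\|_p^p+\|g\|_p^p\big)^{1/p}.
\end{equation}
Finally, define
\begin{gather*}
 \M(f,g):=\frac1{2\pi}\int_0^{2\pi}\|\E f+e^{i\theta}\E_-g\|_q^q\,d\theta,\\
 c_q:=\frac1\pi\int_0^\pi|\cos\theta|^q\,d\theta
 =\frac1{\sqrt\pi}\cdot\frac{\Gamma(\frac{q+1}2)}{\Gamma(\frac{q+2}2)}.
\end{gather*}
By time reversal, exchanging $f$ and $g$ changes neither $\|\E f+\E_-g\|_q$ nor $\M(f,g)$.

\subsection*{Results}

\begin{theorem}\label{thm1}
Let $d\in\N$ and let $p$ be valid.
\begin{enumerate}
\item If $H_q$ denotes the norm of the Hilbert transform on $L^q(\R)$, then
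\[
 c_q^{1/q}\,2^{1/p'}A_p\le A_p^\pm\le(1+H_q^{-q})^{-1/q}\,2^{1/p'}A_p<2^{1/p'}A_p.
\]
\item The first inequality is strict if $p=2$. It is also strict if some exponent larger than $p$
is valid.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\in\N$ and $p=2$.
\begin{enumerate}
\item If the pairs $(f_n,g_n)$ are normalized and $\|\E f_n+\E_-g_n\|_q\to A_2^\pm$, then there are
$Q_n\in\mathbf Q$ such that a subsequence of $Q_n(f_n,g_n)$ converges in $L^2\times L^2$.
\item Any such limit $(f,g)$ is normalized and satisfies $\|\E f+\E_-g\|_q=A_2^\pm$. In particular,
extremizers exist.
\end{enumerate}
\end{theorem}

Theorem \ref{thm2} is \cite[Theorem 1.2]{Tautges} without its hypothesis on $A_2^\pm$. That
hypothesis is the strict inequality in Theorem \ref{thm1} part 2, which is proved in
\cite{Tautges} for $p=2$ and $d\in\{1,2\}$. The only case left open by part 2 is that of a largest
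valid exponent, and the restriction conjecture predicts that there is none.

The main idea is as follows. If an extremizing sequence escapes to infinite frequency, its limiting
pair satisfies $\M(f,g)=(A_2^\pm)^q$. This one pair is then extremal in \eqref{family} for every
$\theta$ and $\eta$. Averaging the Euler--Lagrange equations in $\theta$ yields a functional that
annihilates every $e_\eta\E_-k$ but not $\E f$. This is impossible, because the functions
$e_\eta\E_-k$ have their frequencies on the downward paraboloids tangent to $\tau=|\xi|^2$, and
these sweep out the whole region $\tau\le|\xi|^2$. Section 2 contains this argument, which needs no
information about the shape of extremizers.

To find a nonzero weak limit we need the inverse Strichartz theorem for one paraboloid. It is known,
but we give an elementary proof in Section 3, so that bilinear restriction theory does not enter
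even indirectly. A reader who accepts Proposition \ref{inverse} may skip the rest of that section.
Section 4 proves Theorem \ref{thm2} by Lieb's method of the missing mass (\cite{Lieb}, \cite{BL}),
in the form used in \cite{FLS}. Section 5 proves Theorem \ref{thm1} part 2. Stovall's theorem is used
only there, and only for $p\ne2$.

\section{Phase averages and bounds on $A_p^\pm$}

In this section $p$ is any valid exponent. Since $q>\max\{p,p'\}$, we have $2<q<\infty$ and $q'<p$.
The first lemma is standard; compare \cite{Allaire}, \cite[Section 6]{FLS}, and
\cite[Lemma 2.1]{Tautges}.

\begin{lemma}\label{average}
For $f,g\in L^p$, $\ \|\E f+e_\eta\E_-g\|_q^q\to\M(f,g)$ as $|\eta|\to\infty$.
\end{lemma}

\begin{proof}
By approximation in $L^q$, we may replace $\E f$ and $\E_-g$ by $u,v\in C_c(\R^{1+d})$. The function
$|u+e^{i\theta}v|^q$ is then the uniform limit of its Fej\'er means
$\sum_{|j|\le N}b_{j,N}(t,x)e^{ij\theta}$, which are supported in a fixed compact set. Here $b_{0,N}$
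is the average of the function over $\theta$. Substitute $e_\eta$ for $e^{i\theta}$ and integrate in
$(t,x)$. The terms with $j\neq0$ tend to zero by the Riemann--Lebesgue lemma.
\end{proof}

\begin{lemma}\label{span}
Let $G\in L^{q'}(\R^{1+d})$ satisfy $\int G\,e_\eta\E_-k=0$ for all $\eta\in\R^d$ and $k\in L^p$. Then
$\int G\,\E f=0$ for all $f\in L^p$.
\end{lemma}

\begin{proof}
We may assume that $f\in C_c^\infty$. For $\chi\in C_c^\infty(\R^d)$, put
$k_\eta(\xi)=\chi(\xi-\eta)f(\xi-2\eta)$. These functions are bounded in $L^p$ and vanish for large
$|\eta|$. The substitution $(y,\zeta)=(\xi-\eta,\xi-2\eta)$ preserves measure, and
$2|\eta|^2-|\xi|^2=|\zeta|^2-2|y|^2$. Therefore
\[
 \int e_\eta(t,x)\,\E_-k_\eta(t,x)\,d\eta=\Big(\int e^{-2it|y|^2}\chi(y)\,dy\Big)\,\E f(t,x).
\]
By Fubini's theorem, $G$ annihilates the right side. As $\chi$ runs through a nonnegative
approximate identity, the factor in parentheses tends to $1$ pointwise and boundedly, and the lemma
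follows.
\end{proof}

\begin{proposition}\label{gap}
Every normalized pair satisfies $\M(f,g)<(A_p^\pm)^q$.
\end{proposition}

\begin{proof}
Suppose that $\M(f,g)\ge(A_p^\pm)^q$. Exchanging $f$ and $g$ if necessary, assume $f\ne0$. Set
\[
 F_{\theta,\eta}=\E f+e^{i\theta}e_\eta\E_-g,\qquad
 G=\frac1{2\pi}\int_0^{2\pi}|F_{\theta,\eta}|^{q-2}\,\overline{F_{\theta,\eta}}\,d\theta\in L^{q'}.
\]
At a fixed point $(t,x)$, the factor $e_\eta$ only shifts $\theta$. Thus $G$ does not depend on
$\eta$, and the average of $\|F_{\theta,\eta}\|_q^q$ over $\theta$ is $\M(f,g)$ for every $\eta$. By
continuity in $\theta$, equality holds in \eqref{family} for all $\theta$ and $\eta$.

Given $h,k\in L^p$, apply \eqref{family} to $(f+zh,g+zk)$ for $z\in\C$. The two sides agree at
$z=0$, so the derivatives of their $q$th powers in the real and imaginary directions agree there
too. That is,
\[
 \int|F_{\theta,\eta}|^{q-2}\,\overline{F_{\theta,\eta}}\,\big(\E h+e^{i\theta}e_\eta\E_-k\big)
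 =(A_p^\pm)^q\int\big(|f|^{p-2}\bar f\,h+|g|^{p-2}\bar g\,k\big).
\]
Use this with the pairs $(f,0)$ and $(0,e^{-i\theta}k)$ in place of $(h,k)$, and average over
$\theta$. We obtain
\[
 \int G\,\E f=(A_p^\pm)^q\|f\|_p^p>0,\qquad \int G\,e_\eta\E_-k=0\quad\text{for all }\eta,k.
\]
This contradicts Lemma \ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} part 1]
As in \cite{Tautges}, let $\tilde f(\xi)=\bar f(-\xi)$, so that $\E_-\tilde f=\overline{\E f}$. Since
$|1+e^{i\theta}|=2|\cos(\theta/2)|$,
\begin{equation}\label{diagonal}
 \M(f,\tilde f)^{1/q}=2c_q^{1/q}\|\E f\|_q.
\end{equation}
When $\|f\|_p=2^{-1/p}$, the left side is at most $A_p^\pm$. Taking the supremum over such $f$ gives
the lower bound.

For the upper bound, it suffices to consider a normalized pair with
$f,g\in C_c^\infty(\R^d\setminus\{0\})$. For fixed $x$, the functions $u=\E f$ and $v=\E_-g$ are
Schwartz in $t$, with positive and negative frequencies respectively. So $u+v=iH(u-v)$, where $H$ is
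the Hilbert transform in $t$. Hence $\|u+v\|_q\le H_q\|u-v\|_q$, with $H_q<\infty$ by M.~Riesz's
theorem. Clarkson's inequality \cite{Clarkson} for $q\ge2$ states that
\[
 \|u+v\|_q^q+\|u-v\|_q^q\le2^q\Big(\frac{\|u\|_q^{q'}+\|v\|_q^{q'}}2\Big)^{q/q'}.
\]
Replacing $q'$ by the larger exponent $p$ can only increase the right side. Therefore
$(1+H_q^{-q})\|u+v\|_q^q\le(2^{1/p'}A_p)^q$.
\end{proof}

\section{Finding one bubble}

In this section and the next, $p=2$ and $q=2+\frac4d$. We prove the following form of the inverse
Strichartz theorem (\cite{MV}, \cite{CK}, \cite{BV}; see also \cite[Theorem A.1]{Tao09}).

\begin{proposition}\label{inverse}
Let $\{f_n\}$ be bounded in $L^2$, and suppose that $S_nf_n\rightharpoonup0$ for every sequence
$\{S_n\}\subset\mathbf S$. Then $\|\E f_n\|_q\to0$.
\end{proposition}

Let $U(t)=e^{-it\Delta}$. This is a unitary group on $L^2$ with kernel
$(-4\pi it)^{-d/2}e^{-i|x-y|^2/4t}$, and $u=\E f$ satisfies $u(t)=U(t)u(0)$. Expanding the square in
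the kernel gives
\begin{equation}\label{conformal}
 |U(\tau)\varphi(x)|=|4\pi\tau|^{-d/2}\,\Big|\E\varphi\Big(-\frac1{4\tau},\frac x{2\tau}\Big)\Big|.
\end{equation}
We will use the dispersive estimate $\|U(t)\|_{L^{q'}\to L^q}\lesssim|t|^{-2/q}$ and the non-endpoint
Strichartz estimates (see, e.g., \cite{KT})
\begin{equation}\label{strichartz}
 \|U(t)\varphi\|_{L^b_tL^r_x}\lesssim\|\varphi\|_2,\qquad
 \tfrac2b+\tfrac dr=\tfrac d2,\quad 2<b,r<\infty.
\end{equation}

The reduction to a single time interval in Step 4 below is due to Jao, Killip, and Vi\c san
\cite[Section 3]{JKV}, who combine it with an $L^4$ estimate for the solution when $d=1$. We reach all
dimensions by applying an $L^4$ estimate to bounded functions on the level sets of the solution,
which \eqref{conformal} lets us regard as functions of frequency. The estimate comes from counting
right angles, in the spirit of the $L^2$ bilinear estimates of \cite{MVV} and \cite{TVV}.

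\begin{lemma}\label{L4}
Suppose that $|\varphi_n|\le1$, $\sup_n\|\varphi_n\|_1<\infty$, and
$\delta_n:=\sup_y\int_{B(y,1)}|\varphi_n|\to0$. Then $\E\varphi_n\to0$ in $L^4([-L,L]\times\R^d)$ for
every $L$.
\end{lemma}

\begin{proof}
Write $\rho=|\varphi_n|$ and $K_\xi(x)=\int e^{ix\cdot y}\rho(\xi+y)\,dy$. Then $K_\xi$ is bounded in
$L^2\cap L^\infty$, uniformly in $\xi$ and $n$. By Plancherel's theorem, $\|\E\varphi_n(t)\|_4^4$ is a
constant multiple of
\[
 \iiint\varphi_n(\xi)\,\overline{\varphi_n(\xi+h)}\,\varphi_n(\xi+y)\,
 \overline{\varphi_n(\xi+y-h)}\,e^{2ith\cdot(y-h)}\,dy\,dh\,d\xi.
\]
Integrate against $e^{-4t^2}dt$ and put $s=2t$. The Fourier transform of a Gaussian is positive, so
we may then replace the first three factors by their moduli and the fourth by $1$. This gives
\[
 X_n:=\int e^{-4t^2}|\E\varphi_n|^4\lesssim
 \iint\rho(\xi)\rho(\xi+h)\int_\R e^{-s^2}e^{-is|h|^2}K_\xi(sh)\,ds\,dh\,d\xi.
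\]
The inner integral is twice the real part of the integral over $s>0$. Given $0<\varepsilon<1$, choose
$w\in C_c^\infty(0,\infty)$ within $\varepsilon$ of $e^{-s^2}$ in $L^1(0,\infty)$, and set
$V_\xi(h)=\int w(s)e^{-is|h|^2}K_\xi(sh)\,ds$. Then $|V_\xi|\lesssim1$ and
\begin{equation}\label{Xn}
 X_n\lesssim\varepsilon+\sup_\xi\int\rho(\xi+h)|V_\xi(h)|\,dh.
\end{equation}

We claim that $\big\||h|V_\xi\big\|_2\le C_\varepsilon\|K_\xi\|_2$. By truncation and Fatou's lemma,
it is enough to prove this with $K_\xi$ replaced by a bounded function $K$ of compact support; call
the resulting function $V$. Fourier inversion in $\log s$ gives
$w(s)=s^{(d-1)/2}\int\kappa(\nu)s^{i\nu}d\nu$ with $\kappa\in L^1(\R)$. For $r>0$ and $|\omega|=1$, the
substitution $\sigma=sr$ yields
\[
 r^{\frac{d+1}2}V(r\omega)=\int\kappa(\nu)\,r^{-i\nu}
 \int_0^\infty e^{-i\sigma r}\sigma^{\frac{d-1}2+i\nu}K(\sigma\omega)\,d\sigma\,d\nu.
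\]
Take the norm in $L^2(dr\,d\omega)$. Minkowski's inequality and Plancherel's theorem in one variable
bound it by $\sqrt{2\pi}\,\|\kappa\|_1\|K\|_2$, which proves the claim.

Now split the integral in \eqref{Xn} at $|h|=R\ge1$, and apply Cauchy--Schwarz to the outer part. We
get $X_n\lesssim\varepsilon+R^d\delta_n+C_\varepsilon R^{-1}$. Let $n\to\infty$, then $R\to\infty$, then
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Let $u_n=\E f_n$. We may assume that $\|u_n(t)\|_2\le1$.

\medskip\noindent\emph{Step 1: $m_n(t):=\sup_y\|u_n(t)\|_{L^2(B(y,1))}$ tends to zero in measure on
$[0,1]$.}
Otherwise there is $c>0$ such that, along a subsequence, $m_n>c$ on a subset of $[0,1]$ of measure
greater than $c$. Fix an integer $N>c^{-4}$. We can choose times $t_1,\dots,t_N\in[0,1]$ at mutual
distance at least $c/2N$, and points $y_j$, all depending on $n$, so that the functions
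\[
 \psi_j=U(-t_j)\big[\one_{B(y_j,1)}u_n(t_j)\big]
\]
satisfy $c^2<\langle u_n(0),\psi_j\rangle=\|\psi_j\|_2^2\le1$.

Fix $j\ne k$. Put $\tau=t_k-t_j$, $\eta=(y_k-y_j)/2\tau$, $B=B(0,1)$, and
\[
 v_n(t,x)=e^{i(t|\eta|^2+x\cdot\eta)}u_n(t_j+t,\,y_j+x+2t\eta).
\]
By \eqref{galilei}, this transformation comes from an element of $\mathbf S$. Hence
$v_n(0)\rightharpoonup0$. The transformation moves both balls to $B$, so
\[
 \langle\psi_j,\psi_k\rangle=\big\langle U(\tau)[\one_Bv_n(0)],\,\one_Bv_n(\tau)\big\rangle.
\]
For $|x|\le1$ and $c/2N\le|\tau|\le1$, the kernels of $U(\tau)$, as functions of $y$, form a compact
subset of $L^2(B)$. Thus $U(\tau)[\one_Bv_n(0)]\to0$ uniformly on $B$, and
$\langle\psi_j,\psi_k\rangle\to0$. It follows that $N^2c^4\le\|\sum_j\psi_j\|_2^2\le N+o(1)$, contrary to
the choice of $N$.

\medskip\noindent\emph{Step 2: for each $\alpha>0$, the measure of
$\Omega_n=\{(t,x):0\le t\le1,\ |u_n|>\alpha\}$ tends to zero.}
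Arguing along subsequences, we may assume that $m_n\to0$ almost everywhere on $[0,1]$. Let
$\varphi_{n,s}$ be the slice of $\one_{\Omega_n}u_n/|u_n|$ at time $s$. Then
$|\varphi_{n,s}|\le\min\{1,\alpha^{-2}|u_n(s)|^2\}$, so Lemma \ref{L4} applies to $\{\varphi_{n,s}\}_n$
for almost every $s$. Since $\alpha|\Omega_n|\le\langle u_n(0),\int_0^1U(-s)\varphi_{n,s}\,ds\rangle$,
Cauchy--Schwarz gives
\[
 \alpha^2|\Omega_n|^2\le\int_0^1\!\!\int_0^1
 \big|\langle U(t-s)\varphi_{n,s},\varphi_{n,t}\rangle\big|\,dt\,ds.
\]
The integrand is at most $\alpha^{-2}$. Where $|t-s|\ge\varepsilon$, we instead use H\"older's
inequality, the bound $\|\varphi_{n,t}\|_{4/3}\le\alpha^{-3/2}$, and \eqref{conformal}. The inner
integral is therefore at most
\[
 2\varepsilon\alpha^{-2}+C_{\alpha,\varepsilon}\|\E\varphi_{n,s}\|_{L^4([-L,L]\times\R^d)},
 \qquad L=\frac1{4\varepsilon},
\]
for every $\varepsilon>0$. So it tends to zero for almost every $s$, and dominated convergence
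completes the step.

\medskip\noindent\emph{Step 3: $a_n(t):=\|u_n(t)\|_q^{q-1}$ tends to zero in $L^1[0,1]$.}
Fix a pair $(b,r)$ in \eqref{strichartz} with $r>q$, and let $\gamma=\frac1q-\frac1r\in(0,\frac12)$. If
$\Omega_n(t)$ is the slice of $\Omega_n$ at time $t$, splitting $u_n$ at height $\alpha$ gives
\[
 \|u_n(t)\|_q\le\alpha^{1-2/q}+|\Omega_n(t)|^\gamma\|u_n(t)\|_r.
\]
By H\"older's inequality and \eqref{strichartz},
$\int_0^1\|u_n(t)\|_q\,dt\lesssim\alpha^{1-2/q}+|\Omega_n|^\gamma$. By Step 2, the functions
$t\mapsto\|u_n(t)\|_q$ tend to zero in $L^1[0,1]$. They are bounded in $L^q$, so they also tend to zero
in $L^{q-1}[0,1]$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\mu_n=\sup_I|I|^{-1/q}\int_Ia_n$, where $I$ ranges over bounded intervals. Neither $\mu_n$ nor the
hypothesis changes when we apply an element of $\mathbf S$ to each $f_n$. We may therefore arrange
that $I=[0,1]$ achieves at least half of the supremum, and Step 3 shows that $\mu_n\to0$.

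With $F_n=|u_n|^{q-2}u_n$, we have $\|F_n(t)\|_{q'}=a_n(t)$ and
$\|u_n\|_q^q=\langle u_n(0),\int U(-t)F_n(t)\,dt\rangle$. Cauchy--Schwarz and the dispersive estimate
give
\[
 \|u_n\|_q^{2q}\lesssim\iint|t-s|^{-2/q}a_n(s)a_n(t)\,ds\,dt.
\]
Let $a_n^*$ be the Hardy--Littlewood maximal function of $a_n$. Following Hedberg \cite{Hedberg}, sum
over dyadic ranges of $|t-s|$ below and above a length $\ell$ to get
\[
 \int|t-s|^{-2/q}a_n(s)\,ds\lesssim\ell^{1-2/q}a_n^*(t)+\ell^{-1/q}\mu_n.
\]
For $\ell=(\mu_n/a_n^*(t))^{q'}$, the right side equals $2\mu_n^{2-q'}a_n^*(t)^{q'-1}$. H\"older's
inequality and the maximal theorem now yield
\[
 \|u_n\|_q^{2q}\lesssim\mu_n^{2-q'}\|a_n\|_{q'}^{q'}=\mu_n^{2-q'}\|u_n\|_q^q.
\]
Since $q'<2$, we conclude that $\|u_n\|_q\to0$.
\end{proof}

\section{Precompactness and existence of extremizers}

The next two lemmas follow the local smoothing and Br\'ezis--Lieb arguments of \cite{KV} and
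\cite{FLS}.

\begin{lemma}\label{local}
If $f_n\rightharpoonup0$ in $L^2$, then $\E f_n$ and $\E_-f_n$ tend to zero in
$L^2_{\mathrm{loc}}(\R^{1+d})$.
\end{lemma}

\begin{proof}
By time reversal we need only treat $\E$. For fixed $R$, the functions $\E(\one_{|\xi|\le R}f_n)$ tend
to zero pointwise and boundedly. If $f$ is supported in $|\xi|\ge R$, expanding the square and applying
Schur's test gives
\begin{align*}
 \int|\E f|^2e^{-(t^2+|x|^2)/4}
 &\lesssim\iint|f(\xi)||f(\zeta)|\,e^{-(|\xi|^2-|\zeta|^2)^2-|\xi-\zeta|^2}\,d\xi\,d\zeta\\
 &\le\|f\|_2^2\,\sup_{r\ge R}\int e^{-(2rh_1+|h|^2)^2-|h|^2}\,dh.
\end{align*}
The supremum tends to zero as $R\to\infty$ by dominated convergence.
\end{proof}

\begin{lemma}\label{mass}
Let the normalized pairs $(f_n,g_n)$ converge weakly to $(f,g)\ne(0,0)$, and let $\eta_n\in\R^d$. If
$\|\E f_n+e_{\eta_n}\E_-g_n\|_q\to A_2^\pm$, then the convergence is strong. The same is true with
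$A_2$ in place of $A_2^\pm$ if $g_n=0$ for all $n$.
\end{lemma}

\begin{proof}
Let $\beta=\|f\|_2^2+\|g\|_2^2\in(0,1]$, so that $\|f_n-f\|_2^2+\|g_n-g\|_2^2\to1-\beta$. Put
\[
 P_n=\E f+e_{\eta_n}\E_-g,\qquad R_n=\E(f_n-f)+e_{\eta_n}\E_-(g_n-g).
\]
Then $|P_n|\le D:=|\E f|+|\E_-g|\in L^q$, and so
\[
 \big||P_n+R_n|^q-|P_n|^q-|R_n|^q\big|\lesssim D^{q-1}|R_n|+D|R_n|^{q-1}.
\]
The sequence $R_n$ is bounded in $L^q$. By Lemma \ref{local} and interpolation, it tends to zero in
$L^s_{\mathrm{loc}}$ for all $s<q$. Hence $|R_n|\rightharpoonup0$ in $L^q$ and
$|R_n|^{q-1}\rightharpoonup0$ in $L^{q'}$, and the integral of the right side tends to zero. Using
\eqref{family}, we find that
\[
 (A_2^\pm)^q=\lim\big(\|P_n\|_q^q+\|R_n\|_q^q\big)
 \le(A_2^\pm)^q\big(\beta^{q/2}+(1-\beta)^{q/2}\big).
\]
Since $q>2$ and $\beta>0$, this forces $\beta=1$. When $g_n=0$ for all $n$, the same computation applies
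with $A_2$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
At least one of $\|\E f_n\|_q$ and $\|\E_-g_n\|_q$ does not tend to zero. Time reversal exchanges the
two components and preserves $\mathbf Q$, so we may assume it is the first. By Proposition
\ref{inverse}, after applying elements of $\mathbf Q$ to the pairs and passing to a subsequence, there
are $\eta_n\in\R^d$ such that
\[
 f_n(\cdot+\eta_n)\rightharpoonup\phi\ne0,\qquad g_n(\cdot-\eta_n)\rightharpoonup\psi.
\]
By \eqref{boost} and Lemma \ref{mass}, both sequences converge strongly. Thus $(\phi,\psi)$ is
normalized and
\[
 \|\E\phi+e_{\eta_n}\E_-\psi\|_q\to A_2^\pm.
\]
If $\{\eta_n\}$ were unbounded, Lemma \ref{average} would give $\M(\phi,\psi)=(A_2^\pm)^q$, which
Proposition \ref{gap} forbids. So $\eta_n\to\eta$ along a subsequence, and
$(f_n,g_n)\to(\phi(\cdot-\eta),\psi(\cdot+\eta))$ in $L^2\times L^2$. This proves part 1. Part 2 follows
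from the continuity of $\E$ and $\E_-$.
\end{proof}

\section{Strictness of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm1} part 2]
In both cases $A_p$ is attained. If $p=2$, take a sequence of unit vectors with $\|\E f_n\|_q\to A_2$.
By Proposition \ref{inverse}, a subsequence has a nonzero weak limit modulo $\mathbf S$, and by
Lemma \ref{mass} the convergence is strong. If a larger exponent is valid, we use Stovall's theorem,
stated in the introduction.

Let $f$ be an extremizer for $\E$ with $\|f\|_p=2^{-1/p}$. Then $(f,\tilde f)$ is normalized, so
\eqref{diagonal} and Proposition \ref{gap} give
\[
 c_q^{1/q}\,2^{1/p'}A_p=\M(f,\tilde f)^{1/q}<A_p^\pm.\qedhere
\]
\end{proof}

\end{document}
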